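# Fixed loci and cobordism classes of wild and infinitesimal actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic different from $p$, Haution has computed the subgroup of the Lazard ring spanned by the varieties on which a given abelian $p$-group acts with a fixed locus of given dimension. We decide for which constant or diagonalizable abelian $p$-groups his formula holds in characteristic $p$. For constant groups it holds exactly when the group is cyclic. For diagonalizable groups it holds with the single exception of $\mu_2$. The bound for wild actions comes from a vanishing theorem on the deformation to the normal bundle of the homotopy fixed locus.

## 1. Introduction

### 1.1. Fixed locus dimension

Let $k$ be a field. The Chern numbers of a smooth projective $k$-variety $X$ define a class $[X]$ in the Lazard ring $\mathbb L$. For an algebraic group $G$ over $k$ and $d\ge0$, let $\Delta^d(G)\subset\mathbb L$ be the subgroup spanned by the classes of those $X$ having a $G$-action with $\dim X^G\le d$. Requiring $X^G=\varnothing$ instead defines an ideal $J(G)\subset\Delta^0(G)$.

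Write $\mathbb L=\mathbb Z[\ell_1,\ell_2,\dots]$ with $\ell_i$ of dimension $i$. Let $F^d_q$ be the span of the monomials $\ell_{i_1}\cdots\ell_{i_m}$ such that $\sum_j\lfloor i_j/q\rfloor\le d$. Let $I_p(r)=(p,v_1,\dots,v_{r-1})$ be the Landweber ideal. The main theorem of Haution's paper [H, (8.2.9)] states that
$$\Delta^d(G)=F^d_q+I_p(r)\tag{1.a}$$
when $G$ is a diagonalizable $p$-group of order $q$ and rank $r$, and $\operatorname{char}k\ne p$. Over an algebraically closed field these are the constant abelian $p$-groups.

In characteristic $p$, constant and diagonalizable $p$-groups are different objects, and [H, §1.3] leaves this case open. Two partial results are due to Haution. For constant $p$-groups, $J(G)=p\mathbb L$ [H1, (1.2.2)]. For diagonalizable $p$-groups, the bound given by (1.a) holds for Chern numbers modulo $p$ [H2].

### 1.2. Results

In the following statements $k$ is any field of characteristic $p$, and $d\ge0$ is arbitrary.

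**Theorem 1.** *Let $q>1$ be a power of $p$. Then $\Delta^d(\mathbb Z/q)=F^d_q+p\mathbb L$.*

Nothing is assumed about the fixed scheme, which is typically singular and nonreduced.

**Theorem 2.** *Let $G$ be a diagonalizable $p$-group of order $q\ge3$ and rank $r$. Then $\Delta^d(G)=F^d_q+I_p(r)$.*

No further constant or diagonalizable abelian $p$-group can be added.

**Theorem 3.** *Formula (1.a) is false for $G=\mu_2$ when $p=2$. It is also false for every noncyclic constant abelian $p$-group.*

Looking at the monomial $\ell_n$ in Theorem 1 gives the following. It applies in particular in the dimensions $n=p^s-1$, where Chern numbers modulo $p$ do not detect indecomposability.

**Corollary 4.** *Let $X$ be smooth projective of pure dimension $n$, with indecomposable class in $\mathbb L/p$. Then every automorphism of $X$ of $p$-power order $q$ has a fixed locus of dimension at least $\lfloor n/q\rfloor$.*

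### 1.3. Remarks

**1.3.1.** In [H] the summand $I_p(r)$ comes from the equality $J(G)=I_p(r)$. That equality fails for all groups in Theorem 2: they act trivially on étale schemes, so $p\notin J(G)$. We show that isolated fixed points suffice to make up the difference.

**1.3.2.** We do not compute $\Delta^d(G)$ for the groups of Theorem 3. In particular we do not know whether it equals $F^d_q+p\mathbb L$ for noncyclic constant groups.

### 1.4. Strategy of the proof

For Theorem 1 we choose a morphism $\phi\colon\mathbb L\to k[t^{-1}]$ which turns the filtration $F^\bullet_q$ into the order of the pole at $t=0$. Its formal group has a singular model over $k[t]$. The Cartier dual $\Gamma$ of that model surjects onto $G=\mathbb Z/q$, and the surjection splits at $t=0$.

The splitting embeds the homotopy fixed locus of $\Gamma$, quasi-smoothly, into the deformation space of the homotopy fixed locus of $G$. By the Lefschetz formula the trace of its fundamental class is $\pm t^n\phi([X])$, where $n=\dim X$. A connectivity estimate shows that this trace is divisible by $t^{n-d}$. The use of Cartier duals of formal groups as substitutes for $\mathbb Z$ comes from Moulinos, Robalo and Toën [MRT].

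For Theorem 2, the inclusion $\subset$ reduces to an algebraic result of [H], and the point is the opposite inclusion. The Fermat hypersurfaces used in [H], following Floyd [Fl], are nonreduced in characteristic $p$. They become smooth when twisted over an ordinary abelian variety, and enough generators of $\mathbb L$ fibre over that variety.

### 1.5. Organization of the paper

Section 2 collects facts on the Lazard ring, and §3 constructs actions. The lower bounds are proved in §4 and §5. The theorems are deduced in §6.

## 2. The Lazard ring

### 2.1. Generators and filtration

**2.1.1.** Let $s_n(X)$ be the degree of the $n$-th power sum of the Chern roots of $T_X$. Elements $\ell_n$ of dimension $n$ are polynomial generators of $\mathbb L$ exactly when
$$s_n(\ell_n)=\pm\gcd_{1\le m\le n}\tbinom{n+1}m\quad\text{for all }n.$$
One may take for $\ell_i$ an integral combination of Milnor hypersurfaces $H_{m,n}\subset\mathbb P^m\times\mathbb P^n$ with $m+n-1=i$. The filtration $F^\bullet_q$ is independent of the generators, and $F_q^{\lfloor n/q\rfloor}$ contains all classes of dimension $n$. See [H, (2.1.11), (3.3.4), (3.4.7)].

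Let $y_s$ be the class of a smooth complex hypersurface of degree $p$ in $\mathbb P^{p^s}$. Then $I_p(r)=(y_0,\dots,y_{r-1})$ and $y_0=p$ [H, proof of (3.2.1)].

**2.1.2. Lemma.** *Let $q>1$ be a power of $p$. The coefficient $a_{ij}$ of $x^iy^j$ in the universal formal group law lies in $F_q^{\lfloor i/q\rfloor+\lfloor j/q\rfloor}+p\mathbb L$.*

*Proof.* The power series whose coefficients satisfy these conditions form a ring, in which the series with constant term $1$ are invertible. By [H, (3.3.3)] and (1.a) for $\mu_q$ over $\mathbb C$, this ring contains $\sum[H_{i,j}]x^iy^j$. It also contains $\sum[\mathbb P^i]x^i$ and $\sum[\mathbb P^j]y^j$. The formal group law is the first series divided by the other two [Ad, II, §10]. ∎

### 2.2. Characteristic numbers

**2.2.1.** Embed $\mathbb L$ in $\mathbb Z[\mathbf b]$ using $\exp(x)=x+b_1x^2+\cdots$. Let $X$ be smooth projective, and let $x_i$ be the Chern roots of $T_X$. For $\alpha\in\operatorname{CH}(X)[\mathbf b]$ put
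$$\int_X\alpha=\deg\Big(\alpha\prod_i\frac{x_i}{\exp(x_i)}\Big),$$
so that $\int_X1=[X]$. The *cobordism roots* of a vector bundle are the images of its Chern roots under $\exp$. They define its cobordism Chern classes and its Euler class $e$. If $Y$ is the zero locus of a transverse section of $E$, then $\int_Xe(E)\alpha=\int_Y\alpha$.

**2.2.2.** Let $A$ be a ring and $h(z)=h_1(z-1)+h_2(z-1)^2+\cdots$ a series over $A$ with $h_1$ invertible. Let $\phi\colon\mathbb L\to A$ classify the law for which $h(zz')$ is the formal sum of $h(z)$ and $h(z')$. Writing $L_i$ for the $K$-theoretic roots of $T_X$, we have
$$\phi([X])=\chi\Big(X,\prod_i\frac{1-L_i^{-1}}{h(L_i)}\Big).\tag{2.a}$$
Indeed, we may take $A=\mathbb Z[h_1^{\pm1},h_2,\dots]$ and tensor with $\mathbb Q$. The exponential of the law is then $h(e^{x/h_1})$, and (2.a) is the Riemann–Roch formula after rescaling the Chern roots.

The same computation applies to $\int_X\alpha$ when $\alpha$ is a polynomial in cobordism Chern classes of vector bundles. It shows that the image of this element of $\mathbb L\otimes\mathbb Q$ lies in $A$. By the Hattori–Stong theorem [Ad, II, §14], $\int_X\alpha\in\mathbb L$, in any characteristic.

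## 3. Constructions of actions

From now on $k$ has characteristic $p$. We write $\mathbb P(E)$ for the bundle of lines in $E$.

### 3.1. Generators over abelian varieties

There is an elliptic curve over $\mathbb F_p$ with exactly $p$ rational points [Wa, Theorem 4.1]. Let $B$ be its base change to $k$. It carries a line bundle of order $p$. Let $\mathcal K_g\subset\mathbb L$ be the ideal spanned by the projective varieties admitting a smooth morphism to $B^g$. The construction below is modelled on that of Stong [St].

**3.1.1. Lemma.** *Let $g\ge1$. The ideal $\mathcal K_g$ contains a polynomial generator of $\mathbb L$ in each dimension $n\ge2g+1$. If $g$ is even, it contains an element of dimension $2g$ on which $s_{2g}$ is odd.*

*Proof.* On a power of $B$, let $\beta_i$ be the pull-back of the origin of the $i$-th factor, so that $\beta_i^2=0$. For $m\ge0$ and $c=\lceil m/2\rceil$, let
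$$M_m=\mathbb P\big(\mathcal O(-\beta_1)\oplus\dots\oplus\mathcal O(-\beta_c)\oplus\mathcal O^{m+1-2c}\big)\longrightarrow B^c.$$
It has dimension $m$, and $\lambda=c_1(\mathcal O(1))$ satisfies $\deg\lambda^m=1$.

Let $0\le m<n$ and $e\ge0$ be such that $z=n-2e-m\ge0$. Consider
$$W_{e,m}=\mathbb P\big(\mathcal O(\beta_1)\oplus\dots\oplus\mathcal O(\beta_e)\oplus\mathcal O(1)\oplus\mathcal O^z\big)\longrightarrow B^e\times M_m.$$
It has dimension $n$ and is smooth over $B^{e+\lceil m/2\rceil}$. Its base has dimension less than $n$. Hence, if $x_i$ are the first Chern classes of the summands,
$$s_n(W_{e,m})=\sum_i\deg\prod_{j\ne i}(1+x_j-x_i)^{-1}.$$
Each trivial summand contributes $(-1)^{e+m}$. The summand $\mathcal O(1)$ contributes $(-1)^e\deg(1-\lambda)^{-2e-z}=(-1)^e\binom{n-1}m$. Each $\mathcal O(\beta_i)$ contributes $(-1)^{e+m-1}(n-1)$. Therefore
$$(-1)^{e+m}s_n(W_{e,m})=(1-e)(n+1)+c_m,\qquad c_m=(-1)^m\tbinom{n-1}m-m-1.$$
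Thus $W_{g,0}$ gives $(1-g)(n+1)$, which proves the second assertion.

Let $n\ge2g+1$. Then $W_{g,1}$ gives $-g(n+1)$, so $n+1\in s_n(\mathcal K_g)$. Taking $e=\lfloor(n-m)/2\rfloor$, we have $e+\lceil m/2\rceil\ge g$, so $c_m\in s_n(\mathcal K_g)$ for all $m<n$. Since
$$c_m-2c_{m-1}+c_{m-2}=(-1)^m\tbinom{n+1}m\qquad(2\le m<n),$$
the group $s_n(\mathcal K_g)$ contains $\binom{n+1}m$ for $1\le m\le n$. We conclude by (2.1.1). ∎

### 3.2. Infinitesimal actions

Let $G$ be a diagonalizable $p$-group of order $q$ and rank $r$.

**3.2.1. Lemma.** *For $0\le s<r$ we have $y_s\mathcal K_{p^s}\subset J(G)$.*

*Proof.* Put $g=p^s$. On $B^g$ let $L_0=\mathcal O$, and let $L_1,\dots,L_g$ be the pull-backs from the factors of a line bundle of order $p$. Trivialize each $L_i^{\otimes p}$. On $P=\mathbb P(L_0\oplus\dots\oplus L_g)$ we have tautological sections $x_i$ of $\mathcal O(1)\otimes L_i$. Let $Y\subset P$ be the zero locus of the section $\sum x_i^p$ of $\mathcal O(p)$.

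After local trivialization of the $L_i$, the equation reads $x_0^p+u_1x_1^p+\dots+u_gx_g^p=0$ with units $u_i$. The form $du_i/u_i$ comes from a global form on the $i$-th factor. That form is nonzero because $L_i$ is nontrivial, so it vanishes nowhere. The differential $\sum x_i^p\,du_i$ of the equation therefore vanishes only where $x_1=\dots=x_g=0$, which is outside $Y$. So $Y$ is smooth.

Let $G$ act on $L_0,\dots,L_g$ by distinct characters killed by $p$, which is possible since $p^r>g$. Then $Y$ is stable, and misses the $g+1$ sections forming $P^G$.

If $W$ is projective and smooth over $B^g$, then $Y\times_{B^g}W$ is smooth and has no fixed point. As the classes $c_1(L_i)$ are torsion, its Chern numbers are those of $y_s[W]$. ∎

**3.2.2. Proposition.** *If $q\ge3$, then $F^d_q+I_p(r)\subset\Delta^d(G)$.*

*Proof.* The inclusion $F^d_q\subset\Delta^d(G)$ holds over every field [H, (3.4.9)]. So it suffices to show that $y_s\mathbb L\subset F^0_q+J(G)$ for $s<r$. Note that $y_s\in F^0_q=\mathbb Z[\ell_1,\dots,\ell_{q-1}]$.

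As $q\ge3$, (3.1.1) gives $\mathbb L=F^0_q+\mathcal K_1$. By (3.2.1) this settles the case $s=0$.

Let $s\ge1$ and $g=p^s$. Since $q\ge pg$, either $q\ge2g+1$, or $p=2$ and $q=2g$ with $g$ even. In both cases (3.1.1) gives $\mathbb L=F^0_q+\mathcal K_g+p\mathbb L$. Multiply by $y_s$, and use (3.2.1) and the case $s=0$. ∎

### 3.3. Wild actions

**3.3.1. Proposition.** *Let $G=\mathbb Z/q$, with $q>1$ a power of $p$. Then $F^d_q+p\mathbb L\subset\Delta^d(G)$.*

*Proof.* Permuting $p$ points shows that $p\mathbb L\subset J(G)$.

Let $V_m$ be the $kG$-module of dimension $m+1$ which is the sum of $(kG)^{\lfloor m/q\rfloor}$ and one Jordan block. For $m\le n$ choose an embedding $V_m\subset V_n$. If $q$ divides both $m$ and $n$, choose it to match the two blocks of size one.

The pairing defines a stable hypersurface $H_{m,n}\subset\mathbb P(V_m)\times\mathbb P(V_n^\vee)$. Its fixed points lie in $\mathbb P(V_m^G)\times\mathbb P((V_n^\vee)^G)$, which has dimension $\lfloor m/q\rfloor+\lfloor n/q\rfloor$. If $q$ divides $m$ and $n$, the pairing does not vanish identically on that product. In all cases $\dim H_{m,n}^G\le\lfloor(m+n-1)/q\rfloor$. Now take products and use (2.1.1). ∎

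## 4. Diagonalizable groups

Let $G=\mu_{q_1}\times\dots\times\mu_{q_r}\subset T=\mathbb G_m^r$, where the $q_i>1$ are powers of $p$ with product $q$.

### 4.1. Equivariant characteristic numbers

**4.1.1.** Put $H=\mathbb L[[t_1,\dots,t_r]]/([q_1](t_1),\dots,[q_r](t_r))$, using graded power series. A character $g$ of $G$ has a first Chern class $t_g\in H$, a formal linear combination of the $t_i$. Let $S$ be the multiplicative set generated by the $t_g$ with $g\neq0$.

Let $\mathcal M=\mathbb L[z_{i,g}\mid i\ge0,\ g\ne0]$, with $z_{i,g}$ of dimension $i$. Map $\mathcal M$ to $S^{-1}H$ by sending $z_{i,g}$ to the coefficient of $y^i$ in $(t_g+_{\mathbb L}y)^{-1}$. We use the following algebraic statement, which is [H, (7.4.1)] over $\mathbb C$.

*If the image of $x\in H$ in $S^{-1}H$ comes from an element of $\mathcal M$ with components of dimension $\le d$, then the constant term of $x$ lies in $F^d_q+I_p(r)$.*

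**4.1.2.** Let $T$ act on a smooth projective variety $Y$. Equivariant Chow groups refine (2.2.1) to $\int^T_Y\alpha=\sum c_\mu t^\mu\in\mathbb Z[\mathbf b][[t]]$, where $t_i$ is the Euler class of the $i$-th basic character.

If $\alpha$ is a polynomial in cobordism Chern classes of equivariant bundles, then all $c_\mu$ lie in $\mathbb L$. Indeed, the integral of $\alpha$ over the associated $Y$-bundle on $\prod\mathbb P^{\nu_i}$ is $\sum_{\mu\le\nu}c_\mu\prod[\mathbb P^{\nu_i-\mu_i}]$. So the claim follows from (2.2.2) by induction on $\nu$.

### 4.2. The lower bound

**4.2.1. Proposition.** *We have $\Delta^d(G)\subset F^d_q+I_p(r)$.*

*Proof.* Let $G$ act on a smooth projective equidimensional $X$ with $\dim X^G\le d$. The projective $T$-variety $X\times^G(\mathbb P^1)^r$ maps to $(\mathbb P^1)^r/G\cong(\mathbb P^1)^r$. The map is smooth over the open orbit $T/G$, with fibre $X$ over $1$.

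Over any field, quotients of smooth varieties by finite diagonalizable groups have a resolution which is functorial for smooth morphisms [Be, Theorem 1.2, Corollary 1.3]. It is projective, being the coarse space of a sequence of blow-ups and root stacks. We get a smooth projective $T$-variety $Y$ over $(\mathbb P^1)^r/G$, unchanged above $T/G$.

Let $\xi$ be the product of the Euler classes of the $r$ bundles $\mathcal O(1)$, linearized for $T/G$. Put $x=\int_Y^T\xi\in\mathbb L[[t]]$. Its constant term is $[X]$.

Write the normal bundle of $Y^G$ as $N=\bigoplus_{g\ne0}N_g\otimes\tilde g$. Here $\tilde g$ is a character of $T$ lifting $g$, and $N_g$ is $T/G$-equivariant. Let $\theta$ be given, on each component of $Y^G$, by a power series over $\mathbb L[[t]]$ in the cobordism Chern classes of the $N_g$. Then
$$\int^T_{Y^G}\xi\theta=\int_{X^G}\theta\quad\text{in }H,\tag{4.a}$$
where the right side is computed $H$-linearly with nonequivariant Chern classes. Indeed, for a monomial $\theta$ the left side is a $T/G$-equivariant integral. It is thus a series in the $[q_i](t_i)$ with constant term $\int_{X^G}\theta$, and its order tends to infinity with the degree of $\theta$.

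On each component $F$ of $Y^T$, the class $e(N)$ is the sum of a nilpotent class and an element $s_F\in\mathbb L[[t]]$ mapping into $S$. So for large $m$ the class
$$\prod_F(s_F-e(N))^m=s-\eta\,e(N)$$
vanishes on $Y^T$. Here $s=\prod s_F^m$, and $\eta$ is a polynomial in $e(N)$. The localization formula [EG], applied to $Y$ and $Y^G$, gives
$$sx=\int^T_{Y^G}\xi\eta,\qquad\int^T_{Y^G}\xi\theta\,(s-\eta\,e(N))=0\quad\text{for all }\theta.$$
On $X^G$ the class $e(N)^{-1}$ is a polynomial over $S^{-1}H$ in the Chern classes of the $N_g$. So (4.a) yields $x=\int_{X^G}e(N)^{-1}$ in $S^{-1}H$. This is the image of
$$\int_{X^G}\prod_{g}\prod_y\sum_iz_{i,g}y^i\in\mathcal M,$$
where $y$ runs over the cobordism roots of $N_g$. A component of $X^G$ of dimension $j$ contributes an element of dimension $j$. Now apply (4.1.1). ∎

## 5. Cyclic groups

In this section $G=\mathbb Z/q$, with $q>1$ a power of $p$. It acts on a smooth projective variety $X$ of pure dimension $n$, with $\dim X^G\le d$. Extending scalars, we assume that $k$ is algebraically closed and contains elements $c_1,c_2,\dots$ which are algebraically independent over $\mathbb F_p$.

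Derived schemes are modelled on simplicial commutative rings, and tensor and fibre products are derived. We put $R=k[t]$, and a subscript $0$ denotes reduction modulo $t$. We write $\omega$ for the canonical bundle of $X$ and its pull-backs.

### 5.1. The Lefschetz formula

**5.1.1.** Let $i\colon Z\to Y$ be a quasi-smooth closed immersion of virtual codimension $n$ [KR, §2], with normal bundle $N$. The fundamental local isomorphism extends to an isomorphism
$$\mathcal Hom_Y(\mathcal O_Z,\mathcal O_Y)\cong\det N[-n]$$
compatible with base change. We recall why. The derived adic filtration of the augmented algebra $\mathcal O_Z\otimes_{\mathcal O_Y}\mathcal O_Z$ has graded pieces $(\bigwedge^mN^\vee)[m]$. Its last step is a map of bimodules $\det N^\vee[n]\to\mathcal O_Z\otimes_{\mathcal O_Y}\mathcal O_Z$. This amounts to an $\mathcal O_Z$-linear pairing of $\det N^\vee[n]$ with $\mathcal Hom_Y(\mathcal O_Z,\mathcal O_Y)$. The pairing is perfect, because $i$ is locally a base change of $0\to\mathbb A^n$.

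Suppose that $Y$ maps to $X$ and that $\tau\colon N\to T_X|_Z$ is an isomorphism. We obtain a map
$$i_\tau\colon H^0(Z,\mathcal O)\to H^n_Z(Y,\omega).$$
For an automorphism $g$ of $T_X|_Z$ we have $i_{g\tau}(a)=i_\tau(a/\det g)$.

**5.1.2.** Let $\gamma$ be a generator of $G$, and $X^{h\mathbb Z}$ its homotopy fixed locus. This is the derived pull-back of the diagonal along $(1,\gamma^{-1})\colon X\to X\times X$. So $X^{h\mathbb Z}\to X$ is quasi-smooth, and the diagonal provides an isomorphism $\tau_0$ of its normal bundle with $T_X$. For a $G$-equivariant vector bundle $E$ we have
$$\operatorname{Tr}\,i_{\tau_0}\big(\operatorname{tr}(\gamma\mid E|_{X^{h\mathbb Z}})\big)=\pm\chi(X,E)\quad\text{in }k.\tag{5.a}$$
Here $\operatorname{Tr}$ is the trace of Serre duality, and the sign depends only on $n$.

This is the Lefschetz formula, with its usual proof [Il, §6]. The identity of $E$ defines a class in $H^n(X\times X,(E^\vee\otimes\omega)\boxtimes E)$ supported on the diagonal. Under Serre duality and the Künneth formula it represents the identity of $H^*(X,E)$. Pull it back along $(1,\gamma^{-1})$, contract using $\gamma$, and apply $\operatorname{Tr}$. By base change the result is the left side of (5.a). By the Künneth decomposition it is the alternating trace of $\gamma$ on $H^*(X,E)$. That trace is $\chi(X,E)$, because $\gamma$ acts unipotently.

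### 5.2. A vanishing theorem

**5.2.1.** Let $X^{hG}$ be the functor $A\mapsto X(A)^{hG}$. On a stable affine open subset of $X$ it is represented by the homotopy coinvariants of the coordinate ring. So it is a closed derived subscheme of $X$, almost of finite type, with classical truncation $X^G$.

Its deformation space is the functor on simplicial $R$-algebras
$$D(A)=X(A)\times_{X(A_0)}X^{hG}(A_0).$$
We need the following facts from [He, §6] and [HKR, Introduction and §3].

- We have $D=\operatorname{Spec}_X\mathcal R$ for a graded $\mathcal O_X[t]$-algebra $\mathcal R$, with $\deg t=1$ and $\mathcal R[t^{-1}]=\mathcal O_X[t^{\pm1}]$.
- The fibre $D_0$ is the spectrum of $\operatorname{Sym}\mathcal N$ over $X^{hG}$. Here $\mathcal N=L_{X^{hG}/X}[-1]$ is connective and has degree $-1$.
- Locally, $\pi_0\mathcal R$ is generated over $\mathcal O_X[t]$ by finitely many elements of degree $-1$. Its image in $\mathcal O_X[t^{\pm1}]$ is the classical extended Rees algebra $\mathcal O_X[t,\mathcal It^{-1}]$, where $\mathcal I$ is the ideal of $X^G$.

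Let $C\subset D$ be the closed subset where the elements of negative degree vanish. It lies over $X^G$. Forgetting supports and inverting $t$ gives a graded $R$-linear map
$$\operatorname{Tr}\colon H^n_C(D,\omega)\to k[t^{\pm1}].$$

**5.2.2. Proposition.** *The image of this map is contained in $t^{n-d}R$.*

*Proof.* Let $H_j$ be the part of degree $j$ of $H^n_C(D,\omega)$. Let $\mathcal Q_j$ be the part of degree $j$ of the local cohomology complex of $\operatorname{Sym}\mathcal N$ along the zero section, viewed on $X$. We have an exact sequence
$$H_{j-1}\xrightarrow{\ t\ }H_j\to H^n(X,\omega\otimes\mathcal Q_j).$$

We claim that $\mathcal Q_j$ lies in cohomological degrees $\le j$. Locally, choose generators $y_1,\dots,y_e$ of $\pi_0\mathcal N$, and let $\mathcal N'$ be the cofibre of $\mathcal O^e\to\mathcal N$. Then
$$\operatorname{Sym}\mathcal N\otimes_{k[y]}k=\operatorname{Sym}\mathcal N'.$$
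As $\mathcal N'$ is $1$-connective, $\operatorname{Sym}^m\mathcal N'=(\bigwedge^m(\mathcal N'[-1]))[m]$ lies in cohomological degrees $\le-m$.

The local cohomology complex is $\operatorname{Sym}\mathcal N\otimes_{k[y]}H^e_{(y)}(k[y])[-e]$. The module $H^e_{(y)}(k[y])$ has an exhaustive increasing filtration whose quotients are sums of copies of $k$, in degrees $i\ge e$. So $\mathcal Q_j$ is built from the complexes $(\operatorname{Sym}^{i-j}\mathcal N')[-e]$ with $i\ge e$. These lie in cohomological degrees $\le j-i+e\le j$, proving the claim.

Since $\mathcal Q_j$ is supported on $X^G$, we get $H^n(X,\omega\otimes\mathcal Q_j)=0$ when $j+d<n$. Thus for $j<n-d$ we have $H_j=t^mH_{j-m}$ for all $m\ge0$.

It remains to see that $\operatorname{Tr}$ kills $H_j$ for $j\ll0$. The map $\mathcal R\to\mathcal O_X[t^{\pm1}]$ factors through $\mathcal O_X[t,\mathcal It^{-1}]$. The local cohomology of that algebra along $C$ is zero in degrees $j\ll0$, by Serre's theorems for the blow-up of $\mathcal I$. ∎

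### 5.3. A group scheme over the line

**5.3.1.** Define $\phi\colon\mathbb L\to k[t^{-1}]$ by $\phi(\ell_i)=c_it^{-\lfloor i/q\rfloor}$. As the $c_i$ are algebraically independent,
$$\phi(x)\in t^{-d}R\iff x\in F^d_q+p\mathbb L.\tag{5.b}$$
Let $F=\sum\alpha_{ij}x^iy^j$ be the law classified by $\phi$. By (2.1.2) and (2.1.1), the order of the pole of $\alpha_{ij}$ is at most
$$\min\big(\lfloor i/q\rfloor+\lfloor j/q\rfloor,\ \lfloor(i+j-1)/q\rfloor\big).\tag{5.c}$$
Moreover $\phi(v_1)\in k^\times$, since $v_1\notin p\mathbb L$ has dimension $p-1<q$.

Consider the noetherian ring
$$\Lambda=R[[u,w]]/(u^q-tw)\subset k[t^{\pm1}][[u]],$$
with its $w$-adic topology. The elements $e_i=t^{-\lfloor i/q\rfloor}u^i$ form a topological $R$-basis. The comultiplication defined by $F$ is
$$u\mapsto\sum\alpha_{ij}\,t^{\lfloor i/q\rfloor+\lfloor j/q\rfloor}\,e_i\otimes e_j,\qquad w\mapsto\sum\alpha_{ij}^q\,t^{i+j-1}\,w^i\otimes w^j.\tag{5.d}$$
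By (5.c) all coefficients lie in $R$. The formal inverse lies in $u\Lambda$, because its coefficient of $u^{i+1}$ comes from a class of dimension $i$.

So $\mathcal F=\operatorname{Spf}\Lambda$ is a commutative formal group over $R$. Let $\Gamma$ be its Cartier dual, a flat affine group scheme over $R$. The representations of $\Gamma$ are the $w$-power torsion $\Lambda$-modules.

**5.3.2. Lemma.** *There is a faithfully flat morphism $\Gamma\to G_R$ with a section $G\to\Gamma_0$ modulo $t$. The induced map $kG\to\Lambda_0$ is flat, and the augmentation ideal of $kG$ generates $u\Lambda_0$.*

*Proof.* By (5.d), $\operatorname{Spf}R[[w]]$ is a quotient group of $\mathcal F$, with kernel $V(w)=\operatorname{Spec}R[u]/u^q$. The law of $V(w)$ involves only the $\alpha_{ij}$ with $i,j<q$, and these are constants. So $V(w)$ is the base change of a Frobenius kernel of the law $F|_{t^{-1}=0}$ over $k$. That law has height one, so $V(w)\cong\mu_q$. Dualizing gives $\Gamma\to G_R$.

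If $q$ divides $i$ and $j$, the second bound in (5.c) shows that the coefficient of $e_i\otimes e_j$ in (5.d) is divisible by $t$. Hence $V(u)\subset\mathcal F_0$ is a subgroup. It maps isomorphically onto $\operatorname{Spf}k[[w]]$, so $\mathcal F_0=\mu_q\times V(u)$. The dual of the first projection is the required section. ∎

**5.3.3.** Let $K$ be an algebraic closure of $k(t)$. Over $K$ the law $F$ has height one, so it is isomorphic to the multiplicative law. Thus $\Gamma_K$ is the profinite group $\mathbb Z_p$. Choose a topological generator $\gamma$, viewed as a group-like element of $K[[u]]$. Then $u=h(\gamma)$ for a series $h$ as in (2.2.2), and (2.a) computes $\phi([X])$ in $K$.

### 5.4. Homotopy fixed points

Let $V$ be a bounded below complex of representations of $\Gamma$. Using the section of (5.3.2), put
$$P(V)=V\times_{V_0}(V_0)^{hG}.$$
Restriction gives a map $V^{h\Gamma}\to P(V)$.

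Consider the fractional ideal $\mathfrak a=\Lambda+\Lambda\,u/t$. The augmentation $\Lambda\to R$ extends to $\mathfrak a$. Since $w=u^{q-1}\cdot u/t$, we have an exact sequence
$$0\to\Lambda\xrightarrow{\,u/t\,}\mathfrak a\to R\to0.\tag{5.e}$$

**5.4.1. Lemma.** *The map $V^{h\Gamma}\to P(V)$ is functorially identified with $\operatorname{RHom}_\Lambda(R,V)\to\operatorname{RHom}_\Lambda(\mathfrak a,V)$. In particular its fibre is $V[-1]$.*

*Proof.* By injective resolutions it suffices to treat an injective representation $V$, provided that all the objects are then discrete. Such a $V$ is an injective $\Lambda$-module, since $\Lambda$ is noetherian. So $V^{h\Gamma}=\operatorname{Hom}_\Lambda(R,V)$.

Let $V'\subset V$ be the annihilator of $t$, and $V''\subset V'$ that of $(t,u)$. As $V$ is $t$-divisible, $V_0=V'[1]$. The module $V'$ is injective over $\Lambda_0$, hence over $kG$ by flatness. So (5.3.2) gives $(V_0)^{hG}=V''[1]$. It follows that
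$$P(V)=V/V''=\operatorname{Hom}_\Lambda((t,u),V)=\operatorname{Hom}_\Lambda(\mathfrak a,V).$$
The projection $P(V)\to V$ is evaluation at $1\in\mathfrak a$, and its kernel $V'/V''$ is killed by $t$.

The two maps $\operatorname{Hom}_\Lambda(R,V)\to P(V)$ to be compared agree after projection to $V$. Their difference maps a $t$-divisible module to a module killed by $t$, so it is zero. ∎

Let $\Gamma$ act on $X_R$ through $G$. Define its homotopy fixed locus by
$$Z(A)=\operatorname{Tot}\,X\big(A\otimes_R\mathcal O(\Gamma)^{\otimes\bullet}\big).$$
Restriction along $G\to\Gamma_0$ gives a map $Z(A_0)\to X^{hG}(A_0)$, hence a morphism $i\colon Z\to D$.

**5.4.2. Proposition.** *The functor $Z$ is a derived scheme, and $i$ is a quasi-smooth closed immersion with image in $C$. The sequence (5.e) induces an isomorphism $\tau$ from its normal bundle to $T_X|_Z$.*

*Proof.* On discrete algebras $Z$ is represented by $X^G\times\mathbb A^1$. Since $\mathcal O(\Gamma)$ is flat, each term of the totalization is a nilcomplete and infinitesimally cohesive étale sheaf. Hence so is $Z$.

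Let $z\in Z(A)$, and let $M$ be a connective $A$-module. By nilcompleteness we may assume $M$ truncated. Then $V=z^*T_X\otimes_AM$ is a bounded complex of representations of $\Gamma$. The lifts of $z$ to $A\oplus M$ are classified by $V^{h\Gamma}$, and those of $i(z)$ by $P(V)$. By (5.4.1), $i$ has the cotangent complex $\Omega_X|_Z[1]$.

So $Z$ has a cotangent complex, and it is a derived scheme by Lurie's criterion [TV, Appendix C]. The morphism $i$ is a closed immersion, because $Z\to X_R$ is one and $D\to X_R$ is affine. The classical truncations are of finite type and $L_i[-1]$ is locally free, so $i$ is quasi-smooth [KR, §2.3].

Finally, an element of $\pi_0\mathcal R$ of degree $-1$, multiplied by $t$, comes from $\mathcal I$. So it vanishes on $X^G\times\mathbb A^1$, which has no $t$-torsion. Thus $i(Z)\subset C$. ∎

**5.4.3. Theorem.** *We have $[X]\in F^d_q+p\mathbb L$.*

*Proof.* By (5.1.1) and (5.4.2) we have a class $i_\tau(1)\in H^n_C(D,\omega)$. We compute its trace over $K$, where $D_K=X_K$.

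Both $u/t$ and $1-\gamma^{-1}$ generate the augmentation ideal of $K[[u]]$. For a representation $V$ over $K$ we thus have $V^{h\Gamma}=\operatorname{fib}(1-\gamma^{-1})=V^{h\mathbb Z}$. So the restriction $Z_K\to X_K^{h\mathbb Z}$ induces isomorphisms on classical truncations and on cotangent complexes, and is an isomorphism.

The isomorphisms $\tau$ and $\tau_0$ come from the presentations of $V^{h\Gamma}$ as the fibre of $u/t$ and of $1-\gamma^{-1}$, respectively. Hence, up to sign,
$$\tau=\frac{h(\gamma)}{t\,(1-\gamma^{-1})}\circ\tau_0,$$
where $\gamma$ acts on $T_X|_{Z_K}$. The endomorphism $\gamma-1$ is nilpotent, since $(\gamma-1)^q$ vanishes on the classical truncation and $\mathcal O_{Z_K}$ is bounded.

Let $Q\in K[z]$ agree with $(1-z^{-1})/h(z)$ to high order at $z=1$. Over $K$ we then have
$$i_\tau(1)=\pm t^n\,i_{\tau_0}(\det Q(\gamma)).$$
Express $\prod_{j=1}^nQ(z_j)$ in the elementary symmetric functions. This writes $\det Q(\gamma)$ as a $K$-linear combination of traces of $\gamma$ on tensor products of exterior powers of $T_X$. By (5.a) and (2.a),
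$$\operatorname{Tr}\,i_\tau(1)=\pm t^n\chi\Big(X,\prod_jQ(L_j)\Big)=\pm t^n\phi([X]).$$
Now (5.2.2) gives $\phi([X])\in t^{-d}R$, and we conclude by (5.b). ∎

## 6. Conclusion

### 6.1. The groups satisfying the formula

Theorem 1 follows from (3.3.1) and (5.4.3). Theorem 2 follows from (3.2.2) and (4.2.1). Diagonalizable groups of order a power of a prime other than $p$ are covered by (1.a). The remaining ones impose no restriction.

**6.1.1. Proposition.** *Let $G$ be a diagonalizable group of finite type which is not finite of prime power order. Then $\Delta^0(G)=\mathbb L$.*

*Proof.* We have $F^0_q\subset\Delta^0(G)$ whenever $G$ has at least $q$ characters [H, (3.4.9)]. This settles the infinite case.

Let $G$ be finite. For each prime $\ell$ dividing its order, $\ell\mathcal K_1\subset J(G)$. This is (3.2.1) if $\ell=p$, and follows from the action on $\mu_\ell$ otherwise. There are two such primes, so $\mathcal K_1\subset J(G)$. Finally $\mathbb L=F^0_3+\mathcal K_1$ by (3.1.1). ∎

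### 6.2. The exceptions

Theorem 3 follows from the next two propositions. The divisibility used in the first is of the type studied in [H3].

**6.2.1. Proposition.** *If $p=2$, then $2[\mathbb P^{2d+2}]\notin\Delta^d(\mu_2)$.*

*Proof.* Let $G=\mu_2$ act on a smooth projective $X$ of pure dimension $n=2d+2$, with $\dim X^G\le d$. The action gives a vector field with zero scheme $X^G$. By the excess intersection formula, $X$ and $X^G$ have the same Euler number.

By the Lefschetz formula for diagonalizable group schemes [Th, §3], applied to the bundles $\Omega^i_X$, the polynomial
$$\sum_F\deg\Big(\prod_i\frac{x_i(1-ye^{-x_i})}{1-e^{-x_i}}\prod_j\frac{1+ye^{-z_j}}{1+e^{-z_j}}\Big)$$
lies in $\mathbb Z[y]$. Here $F$ runs over the components of $X^G$, with tangent roots $x_i$ and normal roots $z_j$.

The second product has at least $d+2$ factors, each congruent to $(1+y)/2$ modulo $z_j$. At most $d$ of the $z_j$ occur in a monomial contributing to the degree. So the polynomial is divisible by $(1+y)^2$. Its value at $y=1$ is the Euler number of $X^G$, which is therefore divisible by $4$. But the Euler number of $2[\mathbb P^{2d+2}]$ is $4d+6$. ∎

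**6.2.2. Proposition.** *Let $G$ be a constant abelian $p$-group of order $q>1$, and $n=q(d+1)$. Then the element $[\mathbb P^{p-1}\times\mathbb P^n]$ of $I_p(2)$ is not in $\Delta^d(G)$.*

*Proof.* Let $G$ act on a projective scheme $X$ with $\dim X^G\le d$. Let $\mathcal E$ be an equivariant coherent sheaf, and $M$ the pull-back of a line bundle on $X/G$. We claim that $p$ divides $\chi(X,\mathcal E\otimes(M-1)^{d+1})$. This extends [H1, (1.2.1)].

We use induction on the order of $G$, the trivial group being clear. Let $\sigma\in G$ have order $p$. Filter the direct image of $\mathcal E$ on $X/\langle\sigma\rangle$ by the images of the powers of $\sigma-1$. The $p$ graded pieces are $G/\langle\sigma\rangle$-equivariant. The maps $(\sigma-1)^i\colon\mathrm{gr}^0\to\mathrm{gr}^i$ are surjective, and bijective where $\sigma$ acts freely. Modulo $p$ we are thus reduced to their kernels. These live on a stable closed subscheme supported on the image of $X^\sigma$, whose fixed locus has dimension $\le d$. The claim follows by induction.

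If $X$ is smooth, $\omega_X^{\otimes q}\cong\bigotimes_{g\in G}g^*\omega_X$ descends to $X/G$. So the homomorphism $[X]\mapsto\chi(X,(\omega_X^{\otimes q}-1)^{d+1})$ vanishes modulo $p$ on $\Delta^d(G)$.

On the other hand $\omega^{\otimes q}=1$ in $K_0(\mathbb P^{p-1})/p$. So modulo $p$ the value of the homomorphism on $\mathbb P^{p-1}\times\mathbb P^n$ is $\chi(\mathbb P^n,(\omega-1)^n)=(-n-1)^n\neq0$. ∎

## References

- [Ad] J. F. Adams, *Stable homotopy and generalised homology*, University of Chicago Press, 1974.
- [Be] D. Bergh, *Functorial destackification of tame stacks with abelian stabilisers*, Compos. Math. 153 (2017).
- [EG] D. Edidin, W. Graham, *Localization in equivariant intersection theory and the Bott residue formula*, Amer. J. Math. 120 (1998).
- [Fl] E. E. Floyd, *Actions of $(Z_p)^k$ without stationary points*, Topology 10 (1971).
- [H] O. Haution, *Dimension of fixed loci of diagonalizable groups via algebraic cobordism*, arXiv:2602.17451.
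- [H1] O. Haution, *Fixed point theorems involving numerical invariants*, Compos. Math. 155 (2019).
- [H2] O. Haution, *Actions of diagonalizable $p$-groups and Chern numbers modulo $p$*, arXiv:2412.02483.
- [H3] O. Haution, *Involutions and Chern numbers of varieties*, arXiv:1903.07304.
- [He] J. Hekking, *Graded algebras, projective spectra and blow-ups in derived algebraic geometry*, arXiv:2106.01270.
- [HKR] J. Hekking, A. A. Khan, D. Rydh, *Deformation to the normal bundle and blow-ups via derived Weil restrictions*, arXiv:2511.19412.
- [Il] L. Illusie, *Formule de Lefschetz*, SGA 5, Exposé III, Lecture Notes in Math. 589, 1977.
- [KR] A. A. Khan, D. Rydh, *Virtual Cartier divisors and blow-ups*, arXiv:1802.05702.
- [MRT] T. Moulinos, M. Robalo, B. Toën, *A universal Hochschild–Kostant–Rosenberg theorem*, Geom. Topol. 26 (2022).
- [St] R. E. Stong, *On fibering of cobordism classes*, Trans. Amer. Math. Soc. 178 (1973).
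- [Th] R. W. Thomason, *Une formule de Lefschetz en $K$-théorie équivariante algébrique*, Duke Math. J. 68 (1992).
- [TV] B. Toën, G. Vezzosi, *Homotopical algebraic geometry II*, Mem. Amer. Math. Soc. 193 (2008).
- [Wa] W. C. Waterhouse, *Abelian varieties over finite fields*, Ann. Sci. École Norm. Sup. 2 (1969).
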